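\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Stability and instability of planar vortex patches]
{A necessary and sufficient condition for the nonlinear stability of small planar vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which steady vortex patches with a connected core of small area are nonlinearly stable for the Euler equations in a bounded simply connected domain. Such a patch is stable if and only if it is a local maximizer of the kinetic energy among isovortical patches, and if and only if its center is a local minimum point of an analytic perturbation of the Robin function. Nothing is assumed about the point of concentration. It follows that the non-degeneracy hypothesis in the stability theorem of Cao and Wang can be removed at minima of order four, and that it cannot be removed at minima of any higher order.
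\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^2$ be a bounded simply connected domain with smooth boundary and outward unit normal $n$. The velocity $\mathbf v$ and the pressure $\Pi$ of an ideal fluid of unit density in $D$ obey the Euler equations
\[
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla\Pi,\qquad \nabla\cdot\mathbf v=0,\qquad \mathbf v\cdot n|_{\partial D}=0.
\]
We write the Dirichlet Green function of $-\Delta$ and the Robin function of $D$ as
\[
G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}-h(x,y),\qquad H(x)=h(x,x),
\]
and we put $G\omega=\int_DG(\cdot,y)\omega(y)dy$ and $J(v_1,v_2)=(v_2,-v_1)$. The vorticity $\omega=\partial_1v_2-\partial_2v_1$ then satisfies
\begin{equation}\label{vort}
\partial_t\omega+J\nabla G\omega\cdot\nabla\omega=0.
\end{equation}
Every $\omega_0\in L^\infty(D)$ generates a unique bounded weak solution $\omega_t$ of \eqref{vort}. It has the form $\omega_t=\omega_0\circ\Phi_t^{-1}$, where $\Phi_t$ is a continuous family of area-preserving homeomorphisms, and it conserves the kinetic energy
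\[
E(\omega)=\frac12\int_D\omega\,G\omega\,dx;
\]
see \cite{Y,B}. In particular $\omega_t$ stays in the class $R_{\omega_0}$ of functions that are equimeasurable with $\omega_0$.

\begin{definition}
A \emph{steady patch} of strength $\lambda>0$ is a function $\omega$ such that
\[
\omega=\lambda I_A,\qquad A=\{G\omega>\mu\},\qquad \lambda|A|=1
\]
for some $\mu>0$, where $I_A$ is the characteristic function of $A$. We call $A$ the \emph{core} and $\int_Dx\,\omega\,dx$ the \emph{center} of $\omega$. We denote by $\mathcal S_\lambda$ the set of steady patches of strength $\lambda$ with connected core, and we define $\eps>0$ by $\lambda\pi\eps^2=1$.
\end{definition}

Steady patches are time-independent weak solutions of \eqref{vort}.

\begin{definition}
A steady patch $\omega$ is \emph{stable} if for each $\delta>0$ there is $\delta'>0$ such that $\omega_0\in R_\omega$ and $\|\omega_0-\omega\|_{L^1}<\delta'$ imply $\|\omega_t-\omega\|_{L^1}<\delta$ for all $t\ge0$. Otherwise it is \emph{unstable}. It is a \emph{local maximizer} if $E(v)\le E(\omega)$ for all $v\in R_\omega$ in an $L^1$ neighborhood of $\omega$, and an \emph{isolated maximizer} if this holds with strict inequality for $v\ne\omega$.
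\end{definition}

Cao and Wang \cite[Theorem 1.3]{CW} proved that steady patches whose cores shrink to a non-degenerate local minimum point of $H$ are stable for large $\lambda$. A point vortex is stable at every strict local minimum point of $H$, so one may ask whether non-degeneracy is needed. More generally, one would like a condition that is both necessary and sufficient. Our main result gives such a condition. We identify $x=(x_1,x_2)$ with $z=x_1+ix_2$, and we fix an open set $D_0\subset\subset D$ containing the critical points of $H$, which are finite in number by Lemma \ref{order}.

\begin{theorem}\label{main}
There are $\lambda_0,d_0>0$, and real analytic functions $H_\lambda$ on $D_0$ with
\begin{equation}\label{expH}
H_\lambda=H-\frac{4\pi}{9}\bigl|H_{zz}+\pi H_z^2\bigr|^2\eps^4-\frac{\pi}{48}\bigl|H_{zzz}+4\pi H_zH_{zz}\bigr|^2\eps^6+O(\eps^8)
\end{equation}
in every $C^l(\overline{D_0})$, such that the following holds for $\lambda>\lambda_0$. Every steady patch of strength $\lambda$ with $\diam A<d_0$ belongs to $\mathcal S_\lambda$. The set $\mathcal S_\lambda$ is finite, and the map sending a patch to its center is a bijection from $\mathcal S_\lambda$ onto the critical set of $H_\lambda$. For every $\omega\in\mathcal S_\lambda$ the following are equivalent:
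\begin{itemize}
\item[(a)] $\omega$ is stable;
\item[(b)] $\omega$ is a local maximizer;
\item[(c)] the center of $\omega$ is a local minimum point of $H_\lambda$;
\item[(d)] there are an integer $k\ge2$ and, for each $1<p<\infty$, a constant $C=C(\omega,p)$ such that
\begin{equation}\label{holder}
\sup_{t\ge0}\|\omega_t-\omega\|_{L^1}\le C\|\omega_0-\omega\|_{L^p}^{1/k}
\end{equation}
for all $\omega_0\in L^\infty(D)$ with $\|\omega_0-\omega\|_{L^p}\le1$.
\end{itemize}
\end{theorem}

The expansion \eqref{expH} tells us how far stability is decided by the type of the critical point of $H$. Let $x^*$ be a critical point. Since $\Delta H>0$, there are Cartesian coordinates centered at $x^*$ in which $D^2H(x^*)$ is diagonal and $\partial_2^2H(x^*)>0$. Near $x^*$ the equation $\partial_2H=0$ defines a curve $x_2=\eta(x_1)$, and by Lemma \ref{order}
\begin{equation}\label{W}
W(s):=2\pi H(s,\eta(s))=W(0)+\alpha s^m+O(s^{m+1})
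\end{equation}
with $\alpha\ne0$ and $m\ge2$. We call $m$ the \emph{order} of $x^*$. Thus $x^*$ is non-degenerate exactly when $m=2$, and it is a local minimum point exactly when $m$ is even and $\alpha>0$. Fix a small $r>0$ and let $\mathcal S_\lambda(x^*)$ be the set of patches in $\mathcal S_\lambda$ with center in $B_r(x^*)$. As we shall see, their cores shrink to $x^*$ as $\lambda\to\infty$.

\begin{theorem}\label{deg}
Let $x^*$ be a critical point of $H$ of order $m$. The following statements hold for all sufficiently large $\lambda$.
\begin{itemize}
\item[(i)] $\mathcal S_\lambda(x^*)$ has at most $m-1$ elements. If $x^*$ is a local minimum point, at least one of them is stable, and all are stable if and only if there is only one.
\item[(ii)] If $m=2$ or $m=4$, then $\mathcal S_\lambda(x^*)$ has exactly one element. It is stable if and only if $x^*$ is a local minimum point, and then \eqref{holder} holds with $k=2$. If $m=3$, then $\mathcal S_\lambda(x^*)$ is empty.
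\end{itemize}
On the other hand, for every $m\ge5$ and either sign of $\alpha$, there is a domain $D$ with analytic boundary and a critical point $x^*$ of that order and sign such that $\mathcal S_\lambda(x^*)$ contains both a stable and an unstable patch for all large $\lambda$.
\end{theorem}

\begin{remark}
Taking $m=6$ and $\alpha>0$, we obtain unstable steady patches that shrink to an isolated minimum point of $H$. Hence \cite[Theorem 1.3]{CW} becomes false if non-degeneracy is simply omitted. Taking $\alpha<0$, we obtain stable patches that shrink to an unstable equilibrium of the point vortex.
\end{remark}

The dynamical part of Theorem \ref{main} comes from a criterion that holds for every strength $\lambda$. Suppose that the core of a steady patch $\omega$ is bounded by a $C^3$ Jordan curve $\Gamma$ with arclength $\sigma$. For $f\in L^2(\Gamma)$ put
\[
Lf=|\nabla G\omega|f-\lambda\int_\Gamma G(\cdot,y)f(y)\,d\sigma_y,\qquad Q(f)=\int_\Gamma fLf\,d\sigma.
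\]
On normal displacements $f$ of mean zero, $-\lambda Q$ is the second variation of $E$.

\begin{theorem}\label{crit}
Let $\omega$ be a steady patch of arbitrary strength whose core is bounded by a $C^3$ Jordan curve $\Gamma$. Assume that for some $g\in L^2(\Gamma)$
\begin{equation}\label{P}
Q(f)>0\quad\text{whenever}\quad f\ne0\ \text{ and }\ \int_\Gamma f\,d\sigma=\int_\Gamma fg\,d\sigma=0.
\end{equation}
Then $\omega$ is stable if and only if it is an isolated maximizer, and in that case it has property {\rm(d)} of Theorem \ref{main}.
\end{theorem}

\begin{remark}
Condition \eqref{P} says that the Morse index and the nullity of $Q$ on functions of mean zero add up to at most one. We prove that it is automatic on $\mathcal S_\lambda$ for large $\lambda$. We do not decide the stability of large patches that violate \eqref{P}, nor of patches with several components.
\end{remark}

We now recall earlier work. The principle that a strict extremum of the energy among isovortical flows is stable goes back to Kelvin and Arnold \cite{A}. Wan and Pulvirenti \cite{WP} applied it to circular patches, by bounding the energy deficit from below by the square of the $L^1$ distance. Burton \cite{B} proved that isolated maximizers are stable in general. Theorem \ref{crit} is a converse of Burton's theorem under \eqref{P}. For the corresponding converse problem in classical mechanics, see \cite{BJK}.

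Concentrated steady patches were constructed by Turkington \cite{T} as energy maximizers, and near non-degenerate critical points by Wan \cite{Wan}, by Cao, Peng and Yan \cite{CPY}, and by Long, Wang and Zeng \cite{LWZ}. The last paper also derives linear stability or instability from that of the point vortex. Uniqueness near a non-degenerate critical point, that is, the uniqueness assertion of Theorem \ref{deg} for $m=2$, is due to Cao, Guo, Peng and Yan \cite{CGPY}. It is a main ingredient of \cite{CW}.

Several stability results do not require non-degeneracy. In \cite{CWW1,Wang}, sets of maximizers are shown to be stable as sets. Cao and Wang \cite{CW2} recently proved that a nearly radial vortex placed near a strict local minimum point of $H$ keeps its shape and position for all time, up to errors that vanish with $\eps$. This is compatible with our unstable examples, since Lyapunov stability is a property at fixed $\eps$. Cao, Wang and Wang \cite{CWW2} used an analytic reduction to prove that in a smooth convex domain the global maximizers of any given area are finite in number, and hence individually stable. These works give sufficient conditions. The new points here are the necessity of maximality, including the degenerate cases, and the threshold in Theorem \ref{deg}.

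Our proofs borrow several ideas. Instability is obtained from a monotone functional of the kind used for solitary waves by Grillakis, Shatah and Strauss \cite{GSS} and, in degenerate cases, by Maeda \cite{M}; see also \cite{CP}. Since $R_\omega$ is not a smooth manifold in $L^1$, the main task is to control the errors by the energy alone. For this we combine a weighted inequality in the spirit of \cite{WP} with the Delort--Schochet symmetrization \cite{S}. The implicit function argument for the boundary curve follows \cite{Wan,LWZ}. The use of the torsion inequality to recognize a disk is taken from G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}.

Section 2 collects the tools that we need. Theorem \ref{crit} is proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{deg} in Section 5.

\section{Preliminaries}

We write $\T=\R/2\pi\mathbb Z$ and $\langle v,w\rangle=\int_Dvw\,dx$. Closed curves are oriented counterclockwise, so that $J\nabla\zeta\cdot n=\partial_\sigma\zeta$ on them. The letters $c,C$ denote positive constants that may change from line to line.

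\subsection{The Robin Function}

Let $T:D\to B_1(0)$ be a conformal map. It extends to a smooth diffeomorphism of the closures, and
\begin{equation}\label{riem}
2\pi h(x,y)=\ln\left|\frac{T(x)-T(y)}{(x-y)(1-T(x)\overline{T(y)})}\right|,\qquad u:=2\pi H=\ln\frac{|T'|}{1-|T|^2}.
\end{equation}
Thus $h$ is real analytic, harmonic in each variable, and smooth on $D\times\overline D$. Moreover $|\nabla_xG|\le C|x-y|^{-1}$, $|\nabla u|\to\infty$ at $\partial D$, and $u$ solves Liouville's equation
\begin{equation}\label{liou}
\Delta u=4e^{2u}.
\end{equation}
Conversely, by Liouville's theorem every smooth solution of \eqref{liou} is locally of the form \eqref{riem} for some holomorphic $T$ with $|T|<1$ and $T'\ne0$; see \cite{BF}.

Fix $a\in D$, choose $T$ with $T(a)=0$, and put $u_j=\partial_z^ju(a)$. By \eqref{riem},
\begin{equation}\label{jet}
(\log T')^{(j)}(a)=2u_j\qquad(j\ge1).
\end{equation}
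Exponentiating and integrating gives
\[
\frac{T(a+z)}{zT'(a)}=1+u_1z+\frac{u_2+2u_1^2}{3}z^2+\frac{u_3+6u_1u_2+4u_1^3}{12}z^3+\cdots.
\]
Since $2\pi h(a+z,a)=\ln|T(a+z)/z|$, we obtain
\begin{equation}\label{bj}
\begin{gathered}
2\pi h(a+z,a)=u(a)+\re\sum_{j\ge1}b_j(a)z^j,\\
b_1=u_1,\qquad b_2=\frac{2u_2+u_1^2}{6},\qquad b_3=\frac{u_3+2u_1u_2}{12}.
\end{gathered}
\end{equation}

The next fact is known in the theory of the conformal radius. We include the short proof.

\begin{lemma}\label{order}
$H$ has finitely many critical points, and \eqref{W} holds at each of them with some $m\ge2$ and $\alpha\ne0$.
\end{lemma}

\begin{proof}
The critical set is compact. Near a critical point it consists of the points $(s,\eta(s))$ with $W'(s)=0$, and $W$ is analytic. So either \eqref{W} holds and the point is isolated, or the critical set is locally an analytic arc. The points of the second kind form a compact one-dimensional manifold without boundary. If it were not empty, it would contain a Jordan curve. The interior of this curve lies in $D$, and the integral of $\Delta u$ over it would vanish, contrary to \eqref{liou}.
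\end{proof}

\subsection{Dependence on the Boundary Curve}

For an embedding $\gamma\in C^l(\T,\R^2)$, $l\ge1$, let $\Omega$ be the enclosed domain and let $N_\gamma(x)=-\frac1\pi\int_\Omega\ln|x-y|\,dy$.

\begin{lemma}\label{anal}
The maps $\gamma\mapsto N_\gamma\circ\gamma\in C^l(\T)$ and $\gamma\mapsto\int_\Omega N_\gamma\,dx$ are real analytic. Their derivatives in the direction $\dot\gamma$ are
\[
\nabla N_\gamma(\gamma)\cdot\dot\gamma-\frac1\pi\int_{\partial\Omega}\ln|\gamma-y|\,(\dot\gamma\cdot n)\,d\sigma_y
\qquad\text{and}\qquad 2\int_{\partial\Omega}N_\gamma\,(\dot\gamma\cdot n)\,d\sigma.
\]
\end{lemma}

\begin{proof}
For $|t|\le\pi$ write $\gamma(\cdot+t)-\gamma=tD_t\gamma$, where $D_t\gamma=\int_0^1\gamma'(\cdot+rt)dr$. The divergence theorem gives
\begin{align*}
N_\gamma\circ\gamma&=-\frac1{4\pi}\int_{-\pi}^{\pi}\bigl(\ln t^2+\ln|D_t\gamma|^2-1\bigr)\,tD_t\gamma\cdot J\gamma'(\cdot+t)\,dt,\\
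(\nabla N_\gamma)\circ\gamma&=\frac1{2\pi}\int_{-\pi}^{\pi}\bigl(\ln t^2+\ln|D_t\gamma|^2\bigr)J\gamma'(\cdot+t)\,dt.
\end{align*}
The linear maps $D_t:C^l\to C^{l-1}$ are uniformly bounded, and $|D_t\gamma|\ge c$ near a given embedding. Hence the integrands have power series expansions in the Banach algebra $C^{l-1}(\T)$, with a radius independent of $t$ and an integrable majorant. Both expressions are therefore analytic with values in $C^{l-1}$. Since $(N_\gamma\circ\gamma)'=\gamma'\cdot\nabla N_\gamma(\gamma)$, the first map is analytic with values in $C^l$. The derivatives are given by the usual formula for an integral over a moving domain. The second map is analytic because its derivative is.
\end{proof}

The corresponding terms with kernel $h$ are also analytic. Indeed, $h(x,\cdot)$ is the real part of a holomorphic function $F_x$ depending analytically on $x$, and $\int_\Omega F_x\,dy=\frac1{2i}\oint_{\partial\Omega}\bar zF_x(z)\,dz$.

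\subsection{The Symmetrized Vorticity Equation}

For $\zeta\in C_c^2(D)$ let $X=J\nabla\zeta$ and
\[
K_\zeta(x,y)=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y).
\]
This kernel is symmetric. The logarithmic part of $G$ contributes
\[
-\frac{(X(x)-X(y))\cdot(x-y)}{2\pi|x-y|^2},
\]
so $|K_\zeta|\le C$ and $|\nabla_xK_\zeta|\le C|x-y|^{-1}$. Consequently $K_\zeta v=\int_DK_\zeta(\cdot,y)v(y)dy$ satisfies
\begin{equation}\label{Kb}
\|K_\zeta v\|_{L^\infty}\le C\|v\|_{L^1},\qquad \|K_\zeta v\|_{\rm Lip}\le C\|v\|_{L^\infty},
\end{equation}
where $C$ depends only on $D$, $\|\zeta\|_{C^2}$ and the support of $\zeta$. The weak form of \eqref{vort} shows that $\langle\zeta,\omega_t\rangle$ is a $C^1$ function of $t$, with
\begin{equation}\label{weak}
\frac d{dt}\langle\zeta,\omega_t\rangle=-\langle X\cdot\nabla G\omega_t,\omega_t\rangle=-\frac12\langle K_\zeta\omega_t,\omega_t\rangle.
\end{equation}

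\subsection{The Torsion Inequality}

We use the following classical result. See \cite{Ta} for the inequalities and \cite{BDV} for a statement that contains the equality case.

\begin{theorem}\label{SV}
Let $\Omega\subset\R^2$ be an open set with $0<|\Omega|<\infty$, and let $v\in H^1_0(\Omega)$ solve $-\Delta v=1$. Then
\[
\|v\|_{L^\infty}\le\frac{|\Omega|}{4\pi},\qquad\int_\Omega v\,dx\le\frac{|\Omega|^2}{8\pi}.
\]
If equality holds in the second inequality, then $\Omega$ is a disk up to a null set.
\end{theorem}

\section{Proof of Theorem \ref{crit}}

In this section $\omega=\lambda I_A$ is fixed, $\psi=G\omega$, and constants may depend on $\omega$. By the maximum principle and Hopf's lemma, $\psi-\mu$ vanishes in $\overline D$ only on $\Gamma$, and $\nabla\psi\neq0$ there. Thus $L$ is the multiplication by a positive continuous function plus a compact operator, and $Q$ is coercive on the subspace in \eqref{P}. We may assume that $g$ is not constant, and then \eqref{P} persists under small changes of $g$ in $L^2(\Gamma)$. So we take $g\in C_c^\infty(D)$, equal to a polynomial near $\overline A$ and not constant on $\Gamma$.

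We first construct a curve of patches through $\omega$, on which $\langle g,\cdot\rangle$ serves as a coordinate.

\begin{lemma}\label{curve}
For small $|s|$ there are patches $\omega^s=\lambda I_{A_s}\in R_\omega$, whose boundaries $\Gamma_s$ are $C^2$ normal graphs over $\Gamma$, and numbers $\tau(s),\mu(s)$, such that
\begin{equation}\label{phis}
\langle g,\omega^s-\omega\rangle=s,\qquad \phi_s:=G\omega^s-\tau(s)g-\mu(s)=0\quad\text{on }\Gamma_s.
\end{equation}
They are locally unique and analytic in $s$, with $\omega^0=\omega$, $\tau(0)=0$ and $\mu(0)=\mu$. Moreover
\begin{equation}\label{dist}
A_s=\{\phi_s>0\},\qquad c\dist(x,\Gamma_s)\le|\phi_s(x)|\le C\dist(x,\Gamma_s)\quad\text{in }D,
\end{equation}
and $e(s):=E(\omega^s)$ satisfies $e'=\tau$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $C^3$ parametrization of $\Gamma$. For small $j\in C^2(\T)$ let $\omega[j]$ be the patch of strength $\lambda$ bounded by $\gamma+jn$. By Lemma \ref{anal}, the map
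\[
\mathcal F(j,\tau,\nu)=\Bigl((G\omega[j]-\tau g-\nu)\circ(\gamma+jn),\ \langle1,\omega[j]-\omega\rangle,\ \langle g,\omega[j]-\omega\rangle\Bigr)
\]
is analytic on an open subset of $C^2(\T)\times\R^2$, with values in the same space. Its derivative at $(0,0,\mu)$ is
\begin{equation}\label{DF}
(f,\dot\tau,\dot\nu)\mapsto\Bigl(-Lf-\dot\tau g-\dot\nu,\ \lambda\int_\Gamma f\,d\sigma,\ \lambda\int_\Gamma fg\,d\sigma\Bigr).
\end{equation}
This operator is Fredholm of index zero, because the single layer operator is compact on $C^2(\Gamma)$. An element of its kernel has $Q(f)=0$, so $f=0$ by \eqref{P}, and then $\dot\tau=\dot\nu=0$. The analytic implicit function theorem now solves $\mathcal F=(0,0,s)$.

Since $\phi_s\to\psi-\mu$ in $C^1(\overline D)$ as $s\to0$, the zero set of $\phi_s$ is a single normal graph over $\Gamma$, crossed with a slope bounded from below. This graph is $\Gamma_s$, which gives \eqref{dist}. The normal velocity $f_s$ of the family $\Gamma_s$ satisfies
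\begin{equation}\label{fs}
\int_{\Gamma_s}f_s\,d\sigma=0,\qquad\lambda\int_{\Gamma_s}gf_s\,d\sigma=1.
\end{equation}
Hence $e'(s)=\lambda\int_{\Gamma_s}f_s\,G\omega^s\,d\sigma=\tau(s)$.
\end{proof}

Let $n_s$ be the outward normal of $\Gamma_s$ and put
\[
L_sf=|\nabla\phi_s|f-\lambda\int_{\Gamma_s}G(\cdot,y)f(y)\,d\sigma_y.
\]
The derivative of $\mathcal F$ at the solution with parameter $s$, in the direction $(j,\dot\tau,\dot\nu)$, is \eqref{DF} with $L_s,\Gamma_s$ in place of $L,\Gamma$ and with $f=j\,n\cdot n_s$. It is invertible, and its inverse is analytic in $s$. Differentiating \eqref{phis}, we also find
\begin{equation}\label{Lf}
L_sf_s=-\tau'(s)g-\mu'(s)\quad\text{on }\Gamma_s.
\end{equation}

To each $v\in R_\omega$ close to $\omega$ in $L^1$ we attach the quantities
\[
s=\langle g,v-\omega\rangle,\qquad w=v-\omega^s,\qquad \Lambda=\int_D|w||\phi_s|\,dx.
\]
Then $|s|+\|w\|_{L^1}+\Lambda\le C\|v-\omega\|_{L^1}$. Since $w\le0$ in $A_s$ and $w\ge0$ outside, we have
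\begin{equation}\label{orth}
\langle1,w\rangle=\langle g,w\rangle=0,\qquad\Lambda=-\langle\phi_s,w\rangle.
\end{equation}

\begin{lemma}\label{coer}
For all $v\in R_\omega$ in an $L^1$ neighborhood of $\omega$,
\[
\|w\|_{L^1}^2\le C\Lambda,\qquad c\Lambda\le e(s)-E(v)\le\Lambda.
\]
\end{lemma}

\begin{proof}
By \eqref{dist}, $|B_r(x)\cap\{|\phi_s|<t\}|\le Crt$ for all $x$ and all $r,t>0$. Hence $\int_{B_r(x)}|w|\le Crt+\Lambda/t$, and optimizing in $t$ gives
\begin{equation}\label{morrey}
\int_{B_r(x)}|w|\,dy\le C\sqrt{r\Lambda}.
\end{equation}
The choice $r=\diam D$ proves the first inequality. By \eqref{orth},
\[
e(s)-E(v)=\Lambda-\tfrac12\langle w,Gw\rangle\le\Lambda.
\]

Suppose that the remaining inequality fails. Then there are $v_i\to\omega$ with $t_i:=\sqrt{\Lambda_i}>0$ such that $\nu_i=w_i/t_i$ satisfies $\liminf\langle\nu_i,G\nu_i\rangle\ge2$. The $\nu_i$ are bounded in $L^1$, and $\int|\nu_i||\phi_{s_i}|=t_i\to0$. So a subsequence converges weakly, as measures on $\overline D$, to a measure $\nu$ that is supported on $\Gamma$ and annihilates $1$ and $g$. By \eqref{morrey}, the region $|x-y|<r$ contributes $O(\sqrt r\,|\ln r|)$ to $\iint G\,d|\nu_i|\,d|\nu_i|$, uniformly in $i$, and likewise for $\nu$. Therefore
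\begin{equation}\label{ge2}
\iint G\,d\nu\,d\nu=\lim\langle\nu_i,G\nu_i\rangle\ge2.
\end{equation}

Let $\chi\in C(\overline D)$ and write $\phi=\phi_{s_i}$. Using \eqref{orth}, the sign of $w_i$ and $|w_i|\le\lambda$, we get
\[
\langle\chi,\nu_i\rangle-1=\frac{\langle t_i\chi+\phi,w_i\rangle}{t_i^2}
\le\frac\lambda{t_i^2}\Bigl(\int_{\{\phi<0\}}(t_i\chi+\phi)_+\,dx+\int_{\{\phi>0\}}(t_i\chi+\phi)_-\,dx\Bigr).
\]
The integrands vanish unless $|\phi|\le t_i\|\chi\|_{L^\infty}$. We take $\phi/t_i$ as the variable of integration on each normal line of $\Gamma$. Since $\phi\to\psi-\mu$ in $C^1$, we obtain in the limit
\[
\int\chi\,d\nu\le1+\frac\lambda2\int_\Gamma\frac{\chi^2}{|\nabla\psi|}\,d\sigma.
\]
Thus $\nu=\lambda f\,d\sigma$ with $f\in L^2(\Gamma)$. Letting $\chi\to|\nabla\psi|f$ in $L^2(\Gamma)$ gives $\lambda\int_\Gamma|\nabla\psi|f^2d\sigma\le2$. Together with \eqref{ge2}, this shows that $f\ne0$ and $Q(f)\le0$, which contradicts \eqref{P}.
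\end{proof}

Next we derive an identity for solutions that stay near $\omega$. Let $k_s$ be functions of mean zero on $\Gamma_s$ which, in the normal graph parametrization, form a $C^1$ curve in $C^1(\T)$. We take a primitive of $k_s$ along $\Gamma_s$ that vanishes at a fixed parameter value, extend it constantly along the normals of $\Gamma$, and multiply it by a fixed cut-off function equal to one near $\Gamma$. This gives a $C^1$ curve $\zeta_s$ in $C^2_c(D)$, with supports in a fixed compact set, such that $J\nabla\zeta_s\cdot n_s=k_s$ on $\Gamma_s$. Define
\begin{equation}\label{Z}
Z(v)=\langle\zeta_s,w\rangle+\lambda\int_0^s\!\!\int_{\Gamma_r}\zeta_rf_r\,d\sigma\,dr.
\end{equation}
Clearly $|Z(v)|\le C\|v-\omega\|_{L^1}$.

\begin{lemma}\label{virial}
Suppose that $L_sk_s=\chi_s+a_sg+\tilde a_s$ on $\Gamma_s$, where the functions $\chi_s$ are uniformly Lipschitz in $D$ and the numbers $a_s,\tilde a_s$ are bounded. Then, as long as a solution $\omega_t\in R_\omega$ stays in a fixed small neighborhood of $\omega$,
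\[
\frac d{dt}Z(\omega_t)=-\tau(s)\,\lambda\int_{\Gamma_s}gk_s\,d\sigma+\langle\chi_s,w\rangle+O\bigl(\Lambda+|\tau(s)|\sqrt\Lambda\bigr).
\]
Here $s,w,\Lambda$ are the quantities attached to $\omega_t$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^2(D)$ and $X=J\nabla\zeta$. The divergence theorem and \eqref{phis} give
\[
\tfrac12\langle K_\zeta\omega^s,\omega^s\rangle=\lambda\int_{A_s}X\cdot\nabla G\omega^s\,dx=\tau\lambda\int_{\Gamma_s}g\,\partial_\sigma\zeta\,d\sigma.
\]
By \eqref{Kb} and Lemma \ref{coer}, $\langle K_\zeta w,w\rangle=O(\Lambda)$. Hence
\begin{equation}\label{split}
-\tfrac12\langle K_\zeta\omega_t,\omega_t\rangle=-\tau\lambda\int_{\Gamma_s}g\,\partial_\sigma\zeta\,d\sigma-\langle K_\zeta\omega^s,w\rangle+O(\Lambda).
\end{equation}
For $\zeta=g$ the boundary integral vanishes, so \eqref{weak} yields $\dot s=O(\sqrt\Lambda)$.

We now differentiate \eqref{Z}. The derivative of the last term cancels the term produced by the motion of $\Gamma_s$, and so
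\[
\frac d{dt}Z(\omega_t)=-\tfrac12\langle K_{\zeta_s}\omega_t,\omega_t\rangle+\dot s\,\langle\partial_s\zeta_s,w\rangle=-\tfrac12\langle K_{\zeta_s}\omega_t,\omega_t\rangle+O(\Lambda).
\]
It remains to evaluate the linear term in \eqref{split} for $\zeta=\zeta_s$. On $\Gamma_s$ we have $\nabla G\omega^s=-|\nabla\phi_s|n_s+\tau\nabla g$, and therefore
\[
K_{\zeta_s}\omega^s=X\cdot\nabla G\omega^s+\lambda\int_{\Gamma_s}G(\cdot,y)k_s(y)\,d\sigma_y=-L_sk_s+\tau X\cdot\nabla g\quad\text{on }\Gamma_s.
\]
So the function $K_{\zeta_s}\omega^s+\chi_s+a_sg+\tilde a_s-\tau X\cdot\nabla g$ vanishes on $\Gamma_s$. It is uniformly Lipschitz by \eqref{Kb}, hence bounded by $C|\phi_s|$, and its integral against $w$ is $O(\Lambda)$. In view of \eqref{orth},
\[
-\langle K_{\zeta_s}\omega^s,w\rangle=\langle\chi_s,w\rangle+O\bigl(\Lambda+|\tau|\sqrt\Lambda\bigr).\qedhere
\]
\end{proof}

We apply the lemma first with $k_s=f_s$, and we write $\xi_s$ and $P$ for the corresponding $\zeta_s$ and $Z$. Since $\int_{\Gamma_s}\xi_s\partial_\sigma\xi_s\,d\sigma=0$, we have $P(v)=\langle\xi_s,w\rangle$. By \eqref{Lf} we may take $\chi_s=0$, and \eqref{fs} gives
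\begin{equation}\label{Pdot}
\frac d{dt}P(\omega_t)=-\tau(s)+O\bigl(\Lambda+|\tau(s)|\sqrt\Lambda\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}]
The function $e$ is analytic and $e'(0)=0$. We distinguish three cases.

\emph{Case 1: $e$ has a strict local maximum at $0$.} Then $e(0)-e(s)\ge cs^k$ for some even $k\ge2$. Since $\|v-\omega\|_{L^1}\le\|w\|_{L^1}+C|s|$, Lemma \ref{coer} gives
\begin{equation}\label{loj}
E(\omega)-E(v)\ge c\bigl(s^k+\|w\|_{L^1}^2\bigr)\ge c\|v-\omega\|_{L^1}^k
\end{equation}
for $v\in R_\omega$ near $\omega$. So $\omega$ is an isolated maximizer.

To prove \eqref{holder} we use a device from \cite{B}. Let $\omega_0\in L^\infty(D)$ with $\beta=\|\omega_0-\omega\|_{L^p}\le1$. Let $\Phi_t$ be the flow of the solution $\omega_t$, and put $v_t=\omega\circ\Phi_t^{-1}\in R_\omega$. Then $\|v_t-\omega_t\|_{L^p}=\beta$. The energy is Lipschitz on bounded subsets of $L^p$ and $E(\omega_t)=E(\omega_0)$, so $E(\omega)-E(v_t)\le C\beta$. The path $v_t$ is continuous in $L^1$ and starts at $\omega$. For small $\beta$ it therefore never leaves the region where \eqref{loj} holds, and $\|v_t-\omega\|_{L^1}\le C\beta^{1/k}$. For the other values of $\beta$ this bound is trivial. This proves \eqref{holder}. Stability follows, because $\|\omega_0-\omega\|_{L^p}^p=\lambda^{p-1}\|\omega_0-\omega\|_{L^1}$ for $\omega_0\in R_\omega$.

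In the two remaining cases the patches $\omega^s$ show that $\omega$ is not an isolated maximizer. We assume that $\omega$ is stable and derive a contradiction.

\emph{Case 2: $e$ has no local maximum at $0$.} Replacing $g$ by $-g$ if necessary, we may assume by analyticity that $\tau=e'$ is positive and increasing for small $s>0$. Then $e(s)-e(0)\le s\tau(s)$ for these $s$. Let $\delta>0$ be small. By stability there is a small $s_1>0$ such that the solution with $\omega_0=\omega^{s_1}$ satisfies $\|\omega_t-\omega\|_{L^1}<\delta$ for all $t\ge0$. Lemma \ref{coer} and the conservation of energy give
\[
0\le c\Lambda\le e(s(t))-e(s_1).
\]
As $s(t)$ is continuous and $e<e(s_1)$ on $[0,s_1)$, it follows that $s(t)\ge s_1$. It also follows that $\Lambda\le Cs\tau(s)\le C\delta\tau(s)$. If $\delta$ is small enough, \eqref{Pdot} now yields
\[
\frac d{dt}P(\omega_t)\le-\frac12\tau(s(t))\le-\frac12\tau(s_1)<0\qquad\text{for all }t\ge0.
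\]
This is impossible, since $|P(\omega_t)|\le C\delta$.

\emph{Case 3: $e$ is constant.} Then $\tau\equiv0$. Inverting the derivative of $\mathcal F$, we find functions $k_s$ as in Lemma \ref{virial} with $L_sk_s=\xi_s+a_sg+\tilde a_s$. With the associated functional $Z$ we have
\begin{equation}\label{drift}
\frac d{dt}P(\omega_t)=O(\Lambda),\qquad\frac d{dt}Z(\omega_t)=P(\omega_t)+O(\Lambda).
\end{equation}
Let $\omega_0$ be the image of $\omega$ under the flow of $-J\nabla g$ at a small time $\beta>0$. This flow preserves $g$ and moves points by $O(\beta)$. So at $t=0$ we have $s=0$, $\Lambda\le C\beta^2$ and, by \eqref{fs},
\[
P(\omega_0)=-\beta\lambda\int_\Gamma\xi_0\,\partial_\sigma g\,d\sigma+o(\beta)=\beta+o(\beta).
\]
Given a small $\delta>0$, stability gives $\|\omega_t-\omega\|_{L^1}<\delta$ for all $t\geq0$ once $\beta$ is small. Lemma \ref{coer} then shows that $\Lambda\le C\beta^2$ for all $t\ge0$. By \eqref{drift} there is $c_1>0$, independent of $\delta$ and $\beta$, such that $P(\omega_t)\ge\beta/2$ and $\frac d{dt}Z(\omega_t)\ge\beta/4$ for $0\le t\le c_1/\beta$. Thus $Z$ increases by at least $c_1/4$. This contradicts $|Z(\omega_t)|\le C\delta$ when $\delta$ is small.
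\end{proof}

\section{Proof of Theorem \ref{main}}

For small $\rho\in C^1(\T)$ let $\gamma_\rho(\theta)=\sqrt{1+2\rho(\theta)}\,e^{i\theta}$. We write $\Omega_\rho$ for the enclosed domain, which has area $\pi+\int_\T\rho\,d\theta$, and $N_\rho$ for $N_{\gamma_\rho}$. We begin by showing that the patches under consideration are nearly round.

\begin{lemma}\label{round}
Let $\omega_i$ be steady patches with strengths $\lambda_i\to\infty$, cores $A_i$ and centers $a_i$. Suppose that all $A_i$ are connected, or that $\diam A_i\to0$. Then, along a subsequence, $a_i$ converges to a point of $D$ and $A_i=a_i+\eps_i\Omega_{\rho_i}$ with $\rho_i\to0$ in $C^1(\T)$.
\end{lemma}

\begin{proof}
We omit the index where no confusion can arise. Let $\psi=G\omega$ and $q=\lambda(\psi-\mu)_+$, so that $\nabla q=\omega\nabla\psi$. Theorem \ref{SV}, applied to $(\psi-\mu)/\lambda$ on $A$, gives
\[
\max(\psi-\mu)\le\frac1{4\pi},\qquad\int_Dq\,dx\le\frac1{8\pi}.
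\]

\emph{Step 1: a disk inside the core.} The vector field $X=T/T'$ is holomorphic, and so
\[
\dv\bigl((X\cdot\nabla\psi)\nabla\psi-\tfrac12|\nabla\psi|^2X\bigr)=-X\cdot\nabla q.
\]
Since $X\cdot n=1/|T'|$ on $\partial D$, integration gives
\[
\frac12\int_{\partial D}\frac{|\nabla\psi|^2}{|T'|}\,d\sigma=\int_Dq\dv X\,dx.
\]
We also have $\int_{\partial D}|\nabla\psi|\,d\sigma=1$. Hence
\begin{equation}\label{rellich}
c\le\int_{\partial D}|\nabla\psi|^2d\sigma\le C\int_Dq\,dx\le C\max(\psi-\mu)\le C.
\end{equation}
Let $p_i$ be a maximum point of $\psi$. The bound on $\nabla_xG$ gives $|\nabla\psi|\le C/\eps$, so $B_{c\eps}(p_i)\subset A$. Let $\mathcal P$ be the Poisson kernel of $D$. By the mean value property,
\[
|\nabla\psi|=\int_D\mathcal P(y,\cdot)\,\omega(y)\,dy\ge c\,\mathcal P(p_i,\cdot)\quad\text{on }\partial D.
\]
By \eqref{rellich} the functions $\mathcal P(p_i,\cdot)$ are bounded in $L^2(\partial D)$, so no subsequence tends to a Dirac mass. Therefore $p_i$ stays in a compact subset of $D$.

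\emph{Step 2: the blow-up limit.} Put $V_i(y)=\psi(p_i+\eps y)-\mu$ and $O_i=\{V_i>0\}$. Then $|O_i|=\pi$, $-\pi\Delta V_i=I_{O_i}$, $c\le V_i(0)=\max V_i\le C$, and locally uniformly
\[
\nabla V_i(y)=-\frac1{2\pi^2}\int_{O_i}\frac{y-y'}{|y-y'|^2}\,dy'+O(\eps).
\]
Along a subsequence, $V_i\to V$ in $C^1_{\rm loc}(\R^2)$ and weakly in $H^2_{\rm loc}(\R^2)$. Let $O=\{V>0\}$. Since $\Delta V=0$ a.e. on $\{V=0\}$, the weak limit of $I_{O_i}$ is $I_O$, and $0<|O|\le\pi$. The region $|y-y'|>R$ contributes $O(1/R)$ to the last integral, so
\begin{equation}\label{gradV}
\nabla V(y)=-\frac1{2\pi^2}\int_O\frac{y-y'}{|y-y'|^2}\,dy'.
\end{equation}
Let $X_R(y)=\chi(y/R)y$, where $\chi\in C_c^\infty(\R^2)$ equals one near $0$. These fields are uniformly Lipschitz, and
\[
\int V_+\dv X_R\,dy=-\int_OX_R\cdot\nabla V\,dy=\frac1{4\pi^2}\int_O\!\int_O\frac{(X_R(y)-X_R(y'))\cdot(y-y')}{|y-y'|^2}\,dy\,dy'.
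\]
Letting $R\to\infty$ we find $\int\pi V_+=|O|^2/(8\pi)$. The function $\pi V_+$ is bounded and Lipschitz, belongs to $H_0^1(O)$, and solves the torsion problem there. By Theorem \ref{SV}, $O$ is a disk up to a null set. By \eqref{gradV}, $V$ is radial about the center of this disk, with negative radial derivative. As $V$ is maximal at $0$, we get $O=B_\varrho(0)$ with $0<\varrho\le1$.

By $C^1_{\rm loc}$ convergence, $O_i$ has a component $O_i'$ bounded by a polar graph that tends to $\partial B_\varrho(0)$ in $C^1$, and $O_i''=O_i\setminus O_i'$ leaves every bounded set.

\emph{Step 3: there is no other component.} This is clear if $A_i$ is connected. If $\diam A_i\to0$, then symmetrization of the logarithmic part of $G$ gives
\[
\int_Dq\,dx=-\frac12\int_D\omega\,(x-p_i)\cdot\nabla\psi\,dx=\frac1{8\pi}+o(1).
\]
Applying Theorem \ref{SV} to $O_i'$ and $O_i''$ separately, we obtain $1\le\varrho^4+(1-\varrho^2)^2$. So $\varrho=1$ and $|O_i''|\to0$. Suppose that there are points $y_i\in O_i''$. Then $|y_i|\to\infty$, $\eps_i|y_i|\to0$, and
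\[
V_i(y_i)-V_i(0)=\frac1{2\pi^2}\int_{O_i}\ln\frac{|y|}{|y_i-y|}\,dy+o(1).
\]
The integral over $O_i'$ equals $-(\pi+o(1))\ln|y_i|$. The integral over $O_i''$ is at most $o(\ln|y_i|)$, because $|y|/|y_i-y|\le(1+|y_i|)(1+|y_i-y|^{-1})$. Hence $V_i(y_i)\to-\infty$, a contradiction.

In both cases $O_i=O_i'$ for large $i$, and $\varrho=1$. Thus $(a_i-p_i)/\eps_i\to0$, and we may center the polar graph at $a_i$.
\end{proof}

We now construct an almost steady patch with a prescribed center $a\in\overline{D_0}$. Consider the following system for $(\rho,\nu,\ell)\in C^l(\T)\times\R\times\R^2$:
\begin{equation}\label{sys}
\begin{gathered}
N_\rho(\gamma_\rho)-2\int_{\Omega_\rho}h(a+\eps\gamma_\rho,a+\eps y)\,dy=\nu+\ell\cdot\gamma_\rho,\\
\int_\T\rho\,d\theta=0,\qquad\int_{\Omega_\rho}y\,dy=0.
\end{gathered}
\end{equation}
It is analytic in all variables, also for $\eps\le0$, and at $\eps=0$ it has the solution $(0,-u(a),0)$. By Lemma \ref{anal}, the derivative of $\rho\mapsto N_\rho(\gamma_\rho)$ at $0$ is $-M$, where
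\[
M\rho=\rho+\frac1\pi\int_\T\ln|e^{i\theta}-e^{i\theta'}|\rho(\theta')\,d\theta',\qquad Me^{ij\theta}=\Bigl(1-\frac1{|j|}\Bigr)e^{ij\theta}\quad(j\ne0).
\]
The linearized constraints remove the modes $0,\pm1$ of $\rho$. Hence the linearization of \eqref{sys} is injective. It is Fredholm of index zero, and so it is invertible.

We apply the implicit function theorem with $l=1$ and with $l=3$. For small $|\eps|$ we obtain a solution that is analytic in $(\eps,a)$ with values in $C^3\times\R^3$, and that is unique in a fixed $C^1\times\R^3$ neighborhood of $(0,-u(a),0)$. For $\eps>0$ define
\begin{equation}\label{defH}
\omega_{\lambda,a}=\lambda I_{a+\eps\Omega_\rho},\qquad 2\pi H_\lambda(a)=\ln\frac1\eps+\frac14-4\pi E(\omega_{\lambda,a}).
\end{equation}

\begin{lemma}\label{expand}
The function $H_\lambda(a)$ extends to an analytic function of $(\eps,a)$ near $\{0\}\times\overline{D_0}$ that is even in $\eps$, and
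\begin{equation}\label{expU}
2\pi H_\lambda=u-2|b_2|^2\eps^4-\tfrac32|b_3|^2\eps^6+O(\eps^8)
\end{equation}
in every $C^l(\overline{D_0})$. By \eqref{bj}, this is \eqref{expH}.
\end{lemma}

\begin{proof}
By scaling,
\[
2\pi H_\lambda(a)=\mathcal I(\rho)+\frac2\pi\int_{\Omega_\rho}\!\int_{\Omega_\rho}h(a+\eps y,a+\eps y')\,dy\,dy',\qquad \mathcal I(\rho)=\frac14-\frac1\pi\int_{\Omega_\rho}N_\rho\,dy.
\]
This expression is analytic. By uniqueness, changing $\eps$ to $-\eps$ changes $\Omega_\rho$ to $-\Omega_\rho$, so it is even. It therefore suffices to prove \eqref{expU} for fixed $a$ with the error $O(\eps^7)$.

Put $F=\re(b_2\eps^2e^{2i\theta}+b_3\eps^3e^{3i\theta})$, and define $\ell_0\in\R^2$ by $\ell_0\cdot z=-\eps\re(b_1z)$. By \eqref{bj} and the mean value property, $(0,-u(a),\ell_0)$ solves \eqref{sys} up to $O(\eps^2)$. Hence $\rho$, $\nu+u(a)$ and $\ell-\ell_0$ are $O(\eps^2)$. The complex moments
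\[
c_j=\frac1\pi\int_{\Omega_\rho}z^j\,dx=\frac1{\pi(j+2)}\int_\T(1+2\rho)^{1+j/2}e^{ij\theta}d\theta\qquad(j\ge1)
\]
satisfy $c_1=0$ and $|c_j|\le C2^j\eps^2$. Since $h$ is harmonic in each variable, it follows that
\begin{gather}
2\int_{\Omega_\rho}h(a+\eps\gamma_\rho,a+\eps y)\,dy=u(a)-\ell_0\cdot\gamma_\rho+F+O(\eps^4),\notag\\
2\pi H_\lambda(a)=u(a)+\mathcal I(\rho)+2\re\sum_{j\ge2}b_j\eps^jc_j+O(\eps^8).\label{Usum}
\end{gather}
So \eqref{sys} says that $M\rho+F$ is a combination of the modes $0,\pm1$ up to $O(\eps^4)$, and that these modes of $\rho$ are $O(\eps^4)$. Consequently
\[
\rho=\rho_*+O(\eps^4),\qquad\rho_*=-\re\bigl(2b_2\eps^2e^{2i\theta}+\tfrac32b_3\eps^3e^{3i\theta}\bigr),\qquad M\rho_*=-F.
\]

For fixed $j$ we have $c_j=\frac1\pi\int_\T(\rho+\frac j2\rho^2)e^{ij\theta}d\theta+O(\eps^6)$. The form of $\rho_*$ gives $\int_\T\rho^2e^{2i\theta}d\theta=O(\eps^5)$ and $c_4=O(\eps^4)$. Hence
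\[
2\re\sum_{j\ge2}b_j\eps^jc_j=\frac2\pi\int_\T F\rho\,d\theta+O(\eps^7).
\]
Next, $\mathcal I(0)=0$ and $\mathcal I'(\rho)\dot\rho=-\frac2\pi\int_\T N_\rho(\gamma_\rho)\dot\rho\,d\theta$. Therefore
\[
\mathcal I(\rho)=\frac1\pi\int_\T\rho M\rho\,d\theta+\mathcal I_3(\rho)+O(\eps^8),
\]
where $\mathcal I_3$ is a rotation invariant cubic form. A rotation through $\pi/2$ changes the sign of $\re(b_2e^{2i\theta})$, so $\mathcal I_3$ vanishes on this function and $\mathcal I_3(\rho)=O(\eps^7)$. Inserting these facts in \eqref{Usum}, we get
\[
2\pi H_\lambda(a)-u(a)=\frac1\pi\int_\T(\rho M\rho+2F\rho)\,d\theta+O(\eps^7)=\frac1\pi\int_\T F\rho_*\,d\theta+O(\eps^7).
\]
Finally, $\frac1\pi\int_\T F\rho_*\,d\theta=-2|b_2|^2\eps^4-\frac32|b_3|^2\eps^6$.
\end{proof}

By Lemma \ref{expand}, the critical points of $H_\lambda$ approach those of $H$ as $\lambda\to\infty$. Let $x^*$ be a critical point of $H$ of order $m$, with the coordinates used in \eqref{W}. In a fixed small square around $x^*$ we have $\partial_2^2H_\lambda>0$ for large $\lambda$, and $\partial_2H_\lambda=0$ defines an analytic curve $x_2=\eta_\lambda(x_1)$. Put
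\begin{equation}\label{Wl}
W_\lambda(s)=2\pi H_\lambda(s,\eta_\lambda(s)).
\end{equation}
The critical points of $H_\lambda$ in the square correspond to those of $W_\lambda$, and likewise for local minimum points. Since $W_\lambda\to W$ in $C^m$, the derivative $W_\lambda^{(m)}$ has no zero. By Rolle's theorem,
\begin{equation}\label{rolle}
W_\lambda\text{ has at most }m-1\text{ critical points.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the bijection.} The left side of the first equation in \eqref{sys} equals $2\pi G\omega_{\lambda,a}(a+\eps\gamma_\rho)+\ln\eps$. So on the boundary $\Gamma$ of $a+\eps\Omega_\rho$ we have
\begin{equation}\label{trav}
G\omega_{\lambda,a}=\mu(a)+\boldsymbol\tau(a)\cdot x,\qquad\boldsymbol\tau=\frac{\ell}{2\pi\eps},
\end{equation}
for some number $\mu(a)$. Let $f^{(j)}$ be the normal velocity of $\Gamma$ when $a_j$ varies. The constraints give $\int_\Gamma f^{(j)}d\sigma=0$ and $\lambda\int_\Gamma x_if^{(j)}d\sigma=\delta_{ij}$. Hence $\nabla_aE(\omega_{\lambda,a})=\boldsymbol\tau$, that is,
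\begin{equation}\label{gradH}
\nabla H_\lambda=-2\boldsymbol\tau.
\end{equation}
At a critical point $a$ of $H_\lambda$, the function $G\omega_{\lambda,a}$ is thus a positive constant on $\Gamma$. The maximum principle shows that $\omega_{\lambda,a}\in\mathcal S_\lambda$, and its center is $a$.

Conversely, we claim that for suitable $\lambda_0$ and $d_0$ every steady patch with $\lambda>\lambda_0$ whose core is connected, or has diameter less than $d_0$, is of this form. Otherwise there is a sequence of exceptions $\omega_i$ to which Lemma \ref{round} applies, with $a_i\to\bar a\in D$. We carry out the above construction on a larger set that also contains $\bar a$. The function $\rho_i$ solves \eqref{sys} with $\ell=0$ and $\nu=-u(a_i)+o(1)$. By uniqueness, $\omega_i=\omega_{\lambda_i,a_i}$ and $\nabla H_{\lambda_i}(a_i)=0$. Then $\nabla H(\bar a)=0$, so $a_i\in D_0$ for large $i$, which is a contradiction. Finiteness follows from Lemma \ref{order} and \eqref{rolle}.

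\emph{Step 2: condition \eqref{P}.} Let $\omega=\omega_{\lambda,a}\in\mathcal S_\lambda$, with $a$ close to $x^*$, and use the coordinates of \eqref{Wl}. Suppose first that $f\in L^2(\Gamma)$ is orthogonal to $1,x_1,x_2$, and write $f\,d\sigma=\varphi(\theta)d\theta$. Then $\varphi$ has mean zero, and its Fourier coefficients of index $\pm1$ are $o(1)\|\varphi\|_{L^2}$ as $\lambda\to\infty$. Since $\rho\to0$ in $C^1$, we have $2\pi\eps|\nabla G\omega|\to1$ on $\Gamma$, and
\[
2\pi G(a+\eps\gamma_\rho(\theta),a+\eps\gamma_\rho(\theta'))=-\ln\eps-u(a)-\ln|e^{i\theta}-e^{i\theta'}|+o(1),
\]
both uniformly. Consequently
\begin{equation}\label{Qpos}
\frac2\lambda Q(f)=\int_\T\varphi M\varphi\,d\theta+o(1)\|\varphi\|_{L^2}^2\ge\Bigl(\frac12-o(1)\Bigr)\|\varphi\|_{L^2}^2.
\end{equation}
Next we differentiate \eqref{trav} with respect to $a_2$. As $\boldsymbol\tau(a)=0$, this gives
\[
Lf^{(2)}=-\partial_2\mu-\partial_2\boldsymbol\tau\cdot x.
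\]
Thus $\int_\Gamma fLf^{(2)}d\sigma=0$ for $f$ as above, and by \eqref{gradH}
\[
Q(f^{(2)})=\frac1{2\lambda}\partial_2^2H_\lambda(a)>0.
\]
Every function orthogonal to $1$ and $x_1$ is the sum of such an $f$ and a multiple of $f^{(2)}$. Together with \eqref{Qpos}, this proves \eqref{P} with $g=x_1$.

\emph{Step 3: the equivalences.} We use Section 3 with $g=x_1$ near the core. On the curve $x_2=\eta_\lambda(x_1)$ the second component of $\boldsymbol\tau$ vanishes. By the uniqueness in Lemma \ref{curve}, $\omega^s$ is therefore the patch \eqref{defH} with center $(a_1+s,\eta_\lambda(a_1+s))$, and
\begin{equation}\label{eW}
e(s)=\text{const}-\frac1{4\pi}W_\lambda(a_1+s).
\end{equation}
By \eqref{rolle}, $e$ is not constant. If (c) holds, we are in Case 1 of the proof of Theorem \ref{crit}, and (a), (b), (d) hold. If (c) fails, we are in Case 2, so (a) and (b) fail. Then (d) fails as well, since it implies (a).
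\end{proof}

\section{Proof of Theorem \ref{deg}}

By Theorem \ref{main}, the elements of $\mathcal S_\lambda(x^*)$ correspond to the critical points of $W_\lambda$ in a fixed small interval $[-r,r]$, and the stable ones correspond to its local minimum points. Their centers tend to $x^*$ and their cores have diameter $O(\eps)$. By Lemma \ref{expand} we have $\eta_\lambda=\eta+O(\eps^4)$. Since $\partial_2u$ vanishes on the curve $\mathcal C=\{(s,\eta(s))\}$, it follows that
\begin{equation}\label{Wexp}
W_\lambda=W-\eps^4B_2-\eps^6B_3+O(\eps^8)
\end{equation}
in every $C^l[-r,r]$. Here $B_2(s)$ and $B_3(s)$ are the values of $2|b_2|^2$ and $\frac32|b_3|^2$ at $(s,\eta(s))$.

Liouville's equation determines the leading behavior of these two coefficients. Below, $O(s^j)$ denotes an analytic function vanishing to order at least $j$ at $0$, so that such terms may be differentiated.

\begin{lemma}\label{B23}
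Let $\kappa(s)$ be the curvature of $\mathcal C$ at $(s,\eta(s))$. If $m\ge3$, then
\[
B_2(s)=\tfrac29e^{4W(0)}-\tfrac29e^{2W(0)}W''(s)+O(s^{m-1}).
\]
If $m\ge5$ and $W(0)=0$, then
\[
B_3(s)=\tfrac1{24}\kappa(s)^2+O(s^{m-3}).
\]
\end{lemma}

\begin{proof}
On $\mathcal C$ we have $u_z=W'/2=O(s^{m-1})$. Differentiating $\partial_2u=0$ and $\partial_1u=W'$ along $\mathcal C$ gives $\det D^2u=W''\partial_2^2u$. By \eqref{liou},
\[
|u_{zz}|^2=\frac{(\Delta u)^2}{16}-\frac{\det D^2u}4=e^{4W}-\frac14W''\partial_2^2u.
\]
For $m\ge3$ we have $\partial_1^2u(x^*)=0$, and so $\partial_2^2u=4e^{2W(0)}+O(s)$. The first formula now follows from \eqref{bj}.

Let $\mathbf t$ be the unit tangent of $\mathcal C$, viewed as a complex number. Then $\partial_\sigma=\mathbf t\,\partial_z+\bar{\mathbf t}\,\partial_{\bar z}$ and $\partial_\sigma\mathbf t=i\kappa\mathbf t$. If $W(0)=0$, then on $\mathcal C$ we have $u_{z\bar z}=e^{2u}=1+O(s^m)$ and $u_{zz\bar z}=2e^{2u}u_z=O(s^{m-1})$. Differentiating $u_z=O(s^{m-1})$ twice along $\mathcal C$, we obtain successively
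\[
u_{zz}=-\bar{\mathbf t}^{\,2}+O(s^{m-2}),\qquad u_{zzz}=2i\kappa\,\bar{\mathbf t}^{\,3}+O(s^{m-3}).
\]
By \eqref{bj}, $|b_3|^2=\kappa^2/36+O(s^{m-3})$, which is the second formula.
\end{proof}

The next lemma produces domains in which the Taylor expansions of $W$ and $\kappa$ begin as we wish.

\begin{lemma}\label{domain}
Let $m\ge5$, $j\in\{1,2\}$ and $\iota\in\{1,-1\}$. For small $q>0$ there is a bounded simply connected domain with analytic boundary whose Robin function has a critical point at $0$, with
\[
W(s)=\iota qs^m+O(s^{m+1}),\qquad\kappa(s)=q(1+\iota s^j)+O(s^3).
\]
\end{lemma}

\begin{proof}
Let $x_2=\tilde\eta(x_1)$ be the analytic curve with $\tilde\eta(0)=\tilde\eta'(0)=0$ and curvature $q(1+\iota x_1^j)$. By the Cauchy--Kovalevskaya theorem, \eqref{liou} has an analytic solution $\tilde u$ near $0$ with
\[
\tilde u(s,\tilde\eta(s))=\iota qs^m,\qquad\partial_2\tilde u(s,\tilde\eta(s))=0.
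\]
Its gradient at $0$ vanishes, its Hessian there is ${\rm diag}(0,4)$, and its Taylor coefficients are continuous in $q$. By Liouville's theorem, $\tilde u$ has the form \eqref{riem} with a holomorphic germ $T_q$. After composing with an automorphism of the disk we have $T_q(0)=0$ and $T_q'(0)=1$. By \eqref{jet}, the Taylor coefficients of $T_q$, and hence those of $T_q^{-1}$, are continuous in $q$. For $q=0$ we have $\tilde u=-\ln\cos2x_2$ and $T_0=\tanh$.

For $0<\varrho<1$ let
\[
\Theta(z)=\varrho^{-1}\artanh(\varrho z)+p(z),
\]
where $p$ is the polynomial of degree at most $m+1$ for which $\Theta-T_q^{-1}=O(z^{m+2})$. Then $p\to0$ as $(\varrho,q)\to(1,0)$, while $\re(1-\varrho^2z^2)^{-1}>1/2$ for $|z|\le1$. So for $(\varrho,q)$ close to $(1,0)$ we have $\re\Theta'>0$ on a disk of radius larger than one. Integration along segments shows that $\Theta$ is injective on that disk. Hence $D=\Theta(B_1(0))$ is bounded and simply connected, and has analytic boundary. By \eqref{riem}, its function $u$ equals $\tilde u+O(|x|^{m+1})$. Thus $\eta=\tilde\eta+O(s^m)$, and the stated expansions follow.
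\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
The bound in (i) is \eqref{rolle}. If $x^*$ is a local minimum point, then for large $\lambda$ the minimum of $W_\lambda$ on $[-r,r]$ is attained in the interior, which gives a stable patch. Between two local minimum points of $W_\lambda$ lies a strict local maximum point, which gives an unstable patch. This proves (i).

We turn to (ii). If $m=2$, then $W_\lambda''$ has the sign of $\alpha$ on $[-r,r]$. For the other two orders, put $c_0=\frac29e^{2W(0)}>0$. By \eqref{Wexp} and Lemma \ref{B23},
\begin{align*}
W_\lambda'(s)&=3\alpha s^2\bigl(1+O(s)\bigr)+6c_0\alpha\eps^4\bigl(1+O(s)+O(\eps^2)\bigr)&&\text{if }m=3,\\
W_\lambda''(s)&=12\alpha s^2\bigl(1+O(s)\bigr)+24c_0\alpha\eps^4\bigl(1+O(s)+O(\eps^2)\bigr)&&\text{if }m=4.
\end{align*}
For small $r$ and $\eps$, both right sides are nonzero and have the sign of $\alpha$. So there is no critical point if $m=3$. If $m=2$ or $m=4$, then $W_\lambda'$ is strictly monotone and has opposite signs at $\pm r$. Its only zero is a non-degenerate minimum point of $W_\lambda$ if $\alpha>0$, and a non-degenerate maximum point if $\alpha<0$. In the first case \eqref{eW} shows that \eqref{loj}, and hence \eqref{holder}, holds with $k=2$.

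Finally, let $m\ge5$ and let $\iota$ be the prescribed sign of $\alpha$. We take the domain of Lemma \ref{domain}, with $j=1$ if $m$ is odd and $j=2$ if $m$ is even. Then $m-3\ge j+1$, and Lemma \ref{B23} gives
\[
B_2'(s)=O(s^{m-3}),\qquad B_3'(s)=\frac{\iota jq^2}{12}s^{j-1}+O(s^j).
\]
By \eqref{Wexp},
\[
\iota W_\lambda'(s)=-\frac{jq^2}{12}\eps^6s^{j-1}+O\bigl(|s|^{j+3}+\eps^4|s|^{j+1}+\eps^6|s|^j+\eps^8\bigr).
\]
At $s=\pm\eps^{7/4}$ the ratio of the error to the first term is $O(\eps^{1/4})$. At $s=\pm r$, the function $\iota W_\lambda'$ has the sign of $s^{m-1}$ for large $\lambda$. The signs of $\iota W_\lambda'$ at the points $-r,\ -\eps^{7/4},\ \eps^{7/4},\ r$ are therefore
\[
+,-,-,+\quad\text{if $m$ is odd},\qquad\qquad-,+,-,+\quad\text{if $m$ is even}.
\]
In either case the analytic function $W_\lambda$ has both a strict local minimum and a strict local maximum in $(-r,r)$. By Theorem \ref{main}, the first gives a stable patch and the second an unstable one.
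\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V. I. Arnold, Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid, \emph{Soviet Math. Dokl.} 6 (1965), 773--777.

\bibitem{BF} C. Bandle and M. Flucher, Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations $\Delta U=e^U$ and $\Delta U=U^{(n+2)/(n-2)}$, \emph{SIAM Rev.} 38 (1996), 191--238.

\bibitem{BJK} T. Beretti, A. Jentzen and B. Kuckuck, Resolution of the converse Lagrange--Dirichlet conjecture: Stability classification for locally definable potentials, arXiv:2612.37970.

\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, Faber--Krahn inequalities in sharp quantitative form, \emph{Duke Math. J.} 164 (2015), 1777--1831.

\bibitem{B} G. R. Burton, Global nonlinear stability for steady ideal fluid flow in bounded planar domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 149--163.

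\bibitem{CGPY} D. Cao, Y. Guo, S. Peng and S. Yan, Local uniqueness for vortex patch problem in incompressible planar steady flow, \emph{J. Math. Pures Appl.} 131 (2019), 251--289.

\bibitem{CPY} D. Cao, S. Peng and S. Yan, Planar vortex patch problem in incompressible steady flow, \emph{Adv. Math.} 270 (2015), 263--301.

\bibitem{CW} D. Cao and G. Wang, Nonlinear stability of planar vortex patches in an ideal fluid, \emph{J. Math. Fluid Mech.} 23 (2021); arXiv:1706.10070.

\bibitem{CW2} D. Cao and G. Wang, Global persistence of nearly radial concentrated vortices in a bounded domain, arXiv:2609.00645.

\bibitem{CWW1} D. Cao, G. Wang and J. Wan, Nonlinear orbital stability for planar vortex patches, arXiv:1803.01453.

\bibitem{CWW2} D. Cao, G. Wang and Y. Wang, Boundary regularity, finiteness and stability of energy-maximizing vortex patches, arXiv:2611.19694.

\bibitem{CP} A. Comech and D. Pelinovsky, Purely nonlinear instability of standing waves with minimal energy, \emph{Comm. Pure Appl. Math.} 56 (2003), 1565--1607.

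\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, Symmetry in stationary and uniformly rotating solutions of active scalar equations, \emph{Duke Math. J.} 170 (2021), 2957--3038.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry, I, \emph{J. Funct. Anal.} 74 (1987), 160--197.

\bibitem{LWZ} Y. Long, Y. Wang and C. Zeng, Concentrated steady vorticities of the Euler equation on 2-d domains and their linear stability, \emph{J. Differential Equations} 266 (2019); arXiv:1809.06425.

\bibitem{M} M. Maeda, Stability of bound states of Hamiltonian PDEs in the degenerate cases, \emph{J. Funct. Anal.} 263 (2012), 511--528.

\bibitem{S} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, \emph{Comm. Partial Differential Equations} 20 (1995), 1077--1104.

\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 3 (1976), 697--718.

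\bibitem{T} B. Turkington, On steady vortex flow in two dimensions, I, \emph{Comm. Partial Differential Equations} 8 (1983), 999--1030.

\bibitem{Wan} Y.-H. Wan, Desingularizations of systems of point vortices, \emph{Physica D} 32 (1988), 277--295.

\bibitem{WP} Y.-H. Wan and M. Pulvirenti, Nonlinear stability of circular vortex patches, \emph{Comm. Math. Phys.} 99 (1985), 435--450.

\bibitem{Wang} G. Wang, Stability of two-dimensional steady Euler flows with concentrated vorticity, arXiv:2111.09476.

\bibitem{Y} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.

\end{thebibliography}

\end{document}
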